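\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cj}{\mathcal J}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\zeti}{\tilde\zeta}
\newcommand{\xiti}{\tilde\xi}
\newcommand{\etati}{\tilde\eta}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the ill-posedness threshold for stochastic wave equations]{On the ill-posedness threshold for stochastic wave equations with fractional noise: a short proof}
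\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} Deya proved that the second-order term of a nonlinear wave equation on $\R^d$ with fractional noise can be constructed, after Wick renormalization, exactly when the Hurst indexes add up to more than $\frac{3d}{4}-\frac12$. We give a short, self-contained proof. Above the threshold, the main estimate is an instance of Young's convolution inequality. At and below the threshold, Fatou's lemma reduces the divergence to a volume count near the light cone. The argument also removes a restriction on the regularity of the limit.

\section{Introduction}\label{sec:intro}

This note is concerned with the equation
\begin{equation}\label{equa}
\partial_t^2u=\Delta u+f(u)+\sigma(u)\dot B,\qquad u_0=(\partial_tu)_0=0,\qquad t\geq0,\ x\in\R^d,
\end{equation}
driven by a fractional noise $\dot B$ of index $H=(H_0,\dots,H_d)$. Write $H_+:=H_1+\dots+H_d$, and let $\cg$ be the wave kernel. As soon as $\sigma(0)f''(0)\neq0$, the formal Picard expansion of $u$ involves the two processes
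$$\Psi=\cg\ast[\1_{\R_+}\dot B]\qquad\text{and}\qquad Y=\cg\ast[\1_{\R_+}\Psi^2].$$
When $H_0+H_+\leq d-\frac12$, the first one is only a distribution, and its square has to be renormalized.

The Wick square of $\Psi$ was constructed by Deya for $d-\frac34<H_0+H_+\leq d-\frac12$ in \cite{De1}, and then in the optimal range for $d=2$ in \cite{De2}. For a white-in-time noise on the torus, Oh and Okamoto \cite{OO} showed that $Y$ itself diverges if the noise is too rough. The general answer on $\R^d$ is the main theorem of \cite{De3}: when $H_1,\dots,H_d<\frac34$, the process $Y$ can be constructed if and only if
$$H_0+H_+>\frac{3d}{4}-\frac12 .$$
What happens beyond such a threshold has recently been studied on the torus in \cite{LLLOT,OT}.

\smallskip

The only proof of this theorem that we know of is the original one. It has four components.

\smallskip

\noindent
$(\mathfrak a)$ The time frequency is integrated out by means of an estimate imported from \cite{De1}.

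\smallskip

\noindent
$(\mathfrak b)$ The remaining integral, over two space frequencies, is cut into $2^d$ regions. These are handled through coordinatewise rescalings and two applications of the Cauchy--Schwarz inequality, at the cost of an extra condition on the Sobolev exponent.

\smallskip

\noindent
$(\mathfrak c)$ The passage from bounded moments to almost sure convergence is referred to the literature.

\smallskip

\noindent
$(\mathfrak d)$ For the divergence, $H$ is first moved onto the threshold. A lower bound for the variance is then split into a main term, a remainder and a cross term, and each of these three multiple integrals is estimated along the approximation.

\smallskip

Our purpose is to prove the whole theorem without the decompositions in $(\mathfrak b)$ and $(\mathfrak d)$, and with steps $(\mathfrak a)$ and $(\mathfrak c)$ carried out in full.

\section{Main result}

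We keep the framework of \cite{De3}, which we recall first.

\subsection{Setting and notations}\label{subsec:setting}
Frequencies are written $\ze=(\xi,\eta)$ and $\zeti=(\xiti,\etati)$ in $\R\times\R^d$, and $\cf\Phi(\ze):=\int e^{-i(t\xi+x\cdot\eta)}\Phi(t,x)\,dt\,dx$. The letter $\cd$ stands for real test-functions. We set $\jb v:=(1+|v|^2)^{1/2}$ and recall Peetre's inequality $\jb{u+v}^b\lesssim\jb u^b\jb v^{|b|}$, $b\in\R$. Constants in $\lesssim$ and $O(\cdot)$ depend only on the fixed data and on a time horizon $T$, never on $n$.

A weight is a strictly positive function $w\in L^1(\R^d)$. We write $L^2_w:=L^2(w(x)dx)$, and $\ch^s_w$ for the completion of $\cd(\R^d)$ under the norm $\|\jb\nabla^su\|_{L^2_w}$. Since $\jb\nabla^s\cd(\R^d)$ is dense in the Schwartz space, $\jb\nabla^s$ identifies $\ch^s_w$ isometrically with $L^2_w$. The space $\cac(\R_+;\ch^s_w)$ carries the topology of locally uniform convergence.

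\begin{definition}
A fractional noise of index $H\in(0,1)^{d+1}$ is a centered Gaussian family $\{\dot B(\Phi),\ \Phi\in\cd(\R^{d+1})\}$ such that
$$\E\big[\dot B(\Phi_1)\dot B(\Phi_2)\big]=\int\cf\Phi_1\,\overline{\cf\Phi_2}\,d\mu,\qquad\mu(d\ze):=|\xi|^{1-2H_0}\prod_{j=1}^d|\eta_j|^{1-2H_j}\,d\xi\,d\eta .$$
\end{definition}

\begin{definition}
A mollifier is a smooth function $\rho:\R^{d+1}\to\R_+$ of integral $1$ whose Fourier transform is Lipschitz. We set $\rho_n:=2^{n(d+1)}\rho(2^n\,\cdot)$.
\end{definition}

Finally, let
$$g_t(\eta):=\1_{\{t\geq0\}}\frac{\sin(t|\eta|)}{|\eta|}\qquad(t\in\R),$$
extended by continuity at $\eta=0$, and let $\cg^n_t$ be the function with spatial Fourier transform $\1_{\{|\eta|\leq n\}}g_t(\eta)$. The random fields below are stationary in $x$. As in the computations of \cite{De3}, convolution with $\cg^n_t$ and the operator $\jb\nabla^s$ act on them as Fourier multipliers: each plane wave $e^{ix\cdot\la}$ in the spectral representation is multiplied by the symbol at $\la$.

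\subsection{Main result}

\begin{theorem}\label{theo}
Let $d\geq1$, let $w$ be a weight and $\rho$ a mollifier, and let $\dot B$ be a fractional noise of index $H\in(0,1)\times(0,\frac34)^d$. Given deterministic functions $c_n:\R_+\times\R^d\to\R$, set
$$\Psi^n:=\cg^n\ast\big[\1_{\R_+}(\rho_n\ast\dot B)\big],\qquad Y^n:=\cg^n\ast\big[\1_{\R_+}\big((\Psi^n)^2-c_n\big)\big].$$

\noindent
$(i\text{-}a)$ Suppose $H_0+H_+>d-\frac12$ and $c_n=0$. Then $(Y^n)$ converges almost surely in $\cac(\R_+;\ch_w^{1+\ga})$ whenever $0<\ga<H_0+H_+-(d-\frac12)$.

\smallskip

\noindent
$(i\text{-}b)$ Suppose $\frac{3d}4-\frac12<H_0+H_+\leq d-\frac12$ and $c_n=\E[(\Psi^n)^2]$. Then $(Y^n)$ converges almost surely in $\cac(\R_+;\ch_w^{1-2\al})$ whenever $\al>d-\frac12-(H_0+H_+)$.

\smallskip

\noindent
$(ii)$ Suppose $H_0+H_+\leq\frac{3d}4-\frac12$, and let $\Phi\in\cd(\R_+\times\R^d)$ satisfy $\int t^4\Phi(t,x)\,dt\,dx\neq0$. Then, whatever the sequence $(c_n)$,
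$$\E\big[|\langle Y^n,\Phi\rangle|^2\big]\stackrel{n\to\infty}{\longrightarrow}\infty .$$
\end{theorem}

This contains \cite[Theorem 2.4]{De3}. There, item $(i\text{-}b)$ requires in addition that $\al>\frac{d-1}4$. Item $(ii)$ is obtained there for certain products $\varphi(t)\psi(x)$ with $\varphi\geq0$, $\varphi\not\equiv0$ and $\int\psi\neq0$, all of which satisfy our condition.

\smallskip

The four components listed in Section \ref{sec:intro} are replaced as follows.

\smallskip

\noindent
$(\mathfrak a)$ A pointwise bound on the Fourier kernel of $\Psi$, uniform in time, gives one majorant for all the kernels in part $(i)$.

\smallskip

\noindent
$(\mathfrak b)$ This majorant is square integrable by Young's inequality. Only an $L^p$ norm of the spatial spectral density is needed, so its singularities along the coordinate hyperplanes call for no case distinction.

\smallskip

\noindent
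$(\mathfrak c)$ The same majorant controls time increments and the rate in $n$, which gives almost sure convergence.

\smallskip

\noindent
$(\mathfrak d)$ Fatou's lemma removes the approximation at the outset. We then stay within a small \emph{fixed} distance of the light cone, where the rescaled kernel is almost constant. No error term has to be integrated.

\begin{remark}
Several ingredients come from earlier work. The kernel $k_t$ below, its explicit form and bounds close to \eqref{bound-k} appear in \cite[Section 2]{De1}. Combining hypercontractivity with a Kolmogorov-type criterion is standard, and so are convolution estimates for Wick powers on the torus (see e.g.\ \cite{MWX}). The divergence is traced to pairs of large, nearly opposite frequencies in \cite{De2,OO,De3}. The idea of looking near the light cone, and the observation that $c_n$ only affects the mean, are taken from \cite{De3}. Our contribution lies in the shortcuts $(\mathfrak b)$ and $(\mathfrak d)$.
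\end{remark}

Section \ref{subsec:cova} expresses $Y^n$ as a double Wiener integral. Parts $(i)$ and $(ii)$ are then proved in Sections \ref{sec:above} and \ref{sec:below}, which are independent of each other.

\subsection{Covariance formulae}\label{subsec:cova}
Let $\mathfrak H$ be the real Hilbert space of those $h\in L^2(\mu;\mathbb C)$ for which $h(-\ze)=\overline{h(\ze)}$. By density, the map $\overline{\cf\Phi}\mapsto\dot B(\Phi)$ extends to an isometry $I_1$ from $\mathfrak H$ onto a Gaussian space. Let $I_2$ be the associated double Wiener integral. For $h\in\mathfrak H$, symmetric $F\in\mathfrak H^{\otimes2}$ and $p\geq2$, the variable $I_2(F)$ is centered and (see \cite[Sections 2.7--2.8]{NP})
\begin{gather}
I_1(h)^2-\|h\|^2_{L^2(\mu)}=I_2(h\otimes h),\qquad\E\big[I_2(F)^2\big]=2\|F\|^2_{L^2(\mu\otimes\mu)},\label{wiener}\\
\|I_2(F)\|_{L^p(\Omega)}\leq(p-1)\|I_2(F)\|_{L^2(\Omega)}.\label{hyper}
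\end{gather}
The kernels of $\Psi$ and $Y$ are
$$k_t(\ze):=\int_0^te^{i\xi s}g_{t-s}(\eta)\,ds,\qquad F_t(\ze,\zeti):=\int_0^tg_{t-s}(\eta+\etati)\,k_s(\ze)k_s(\zeti)\,ds .$$
Changing $s$ into $t-s$ and expanding the sine, we get the identity behind both parts of the theorem:
\begin{equation}\label{identity}
2i|\eta|\,e^{-i\xi t}k_t(\ze)=\int_0^te^{is(|\eta|-\xi)}\,ds-\int_0^te^{-is(|\eta|+\xi)}\,ds .
\end{equation}
The approximation enters only through the factors
$$m_n(\ze):=\1_{\{|\eta|\leq n\}}\cf\rho(2^{-n}\ze),\qquad M_n(\ze,\zeti):=\1_{\{|\eta+\etati|\leq n\}}m_n(\ze)m_n(\zeti),$$
which have modulus at most $1$ and tend to $1$ pointwise.

\begin{lemma}\label{lem:cova}
$(1)$ Uniformly over $t\in[0,T]$ and $\ze\in\R^{d+1}$,
\begin{equation}\label{bound-k}
|k_t(\ze)|\lesssim\jb\eta^{-1}\jb{|\xi|-|\eta|}^{-1}.
\end{equation}

\noindent
$(2)$ One has $\E[\Psi^n_t(x)^2]=\|m_nk_t\|^2_{L^2(\mu)}$ and, for any choice of $c_n$,
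\begin{equation}\label{chaos}
Y^n_t(x)-\E[Y^n_t(x)]=I_2\big(e^{ix\cdot(\eta+\etati)}M_nF_t\big).
\end{equation}
\end{lemma}

\begin{proof}
$(1)$ For $|\eta|\geq1$, use \eqref{identity} and $|\int_0^te^{is\theta}ds|\lesssim\jb\theta^{-1}$. For $|\eta|\leq1$ it suffices to show that $|k_t(\ze)|\lesssim\jb\xi^{-1}$. On $[0,T]$ we have $|g_s|\leq T$ and $|\partial_sg_s|\leq1$. Hence $|k_t(\ze)|\leq T^2$, and an integration by parts gives $|\xi k_t(\ze)|\leq2T$.

\smallskip

$(2)$ The variable $\Psi^n_t(x)$ is the noise tested against $z\mapsto\int_0^tds\int dy\,\cg^n_{t-s}(x-y)\rho_n((s,y)-z)$. The conjugate Fourier transform of this function is $e^{ix\cdot\eta}m_nk_t$, which lies in $\mathfrak H$ by \eqref{bound-k}. Thus $\Psi^n_t(x)=I_1(e^{ix\cdot\eta}m_nk_t)$, which gives the variance, and by \eqref{wiener}
$$\Psi^n_s(x)^2-\E[\Psi^n_s(x)^2]=I_2\big(e^{ix\cdot(\eta+\etati)}\,(m_nk_s)\otimes(m_nk_s)\big).$$
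Convolution with $\cg^n_{t-s}$ multiplies this kernel by $\1_{\{|\eta+\etati|\leq n\}}g_{t-s}(\eta+\etati)$. Integrating over $s\in[0,t]$ yields \eqref{chaos}, since $c_n$ is deterministic.
\end{proof}

\section{Above the threshold: proof of Theorem \ref{theo}, part $(i)$}\label{sec:above}

Set $a:=d-\frac12-(H_0+H_+)$ and write the target space as $\ch_w^{1+\nu}$. The two situations become
$$(i\text{-}a)\quad\nu=\ga,\quad0<\ga<-a;\qquad\qquad(i\text{-}b)\quad\nu=-2\al,\quad0\leq a<\min\big(\al,\tfrac d4\big),$$
and we treat them together. With $\la:=\eta+\etati$, formula \eqref{chaos} gives
$$Z^n_t(x):=\jb\nabla^{1+\nu}\big(Y^n_t-\E[Y^n_t]\big)(x)=I_2\big(e^{ix\cdot\la}\jb\la^{1+\nu}M_nF_t\big).$$
The candidate limit is $Z_t(x):=I_2(e^{ix\cdot\la}\jb\la^{1+\nu}F_t)$. Put $D^n:=Z-Z^n$. Since $M_0=0$ almost everywhere, $D^0=Z$.

\subsection{Moment estimate}

\begin{proposition}\label{prop:moment}
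The field $Z$ is well defined, and there is $\ep>0$ such that, for every $T>0$ and uniformly over $n\geq0$, $t,t'\in[0,T]$ and $x\in\R^d$,
$$\|D^n_t(x)-D^n_{t'}(x)\|_{L^2(\Omega)}\lesssim(n+1)^{-\ep}|t-t'|^\ep .$$
\end{proposition}

\begin{proof}
Let $\ep\in(0,1)$. The function $M_n$ is a product of three indicators and two values of the Lipschitz function $\cf\rho$. Each factor has modulus at most $1$ and differs from $1$ by $O(\jb\ze\jb\zeti/(n+1))$. Therefore
$$|1-M_n|\lesssim\min\Big(1,\frac{\jb\ze\jb\zeti}{n+1}\Big)\leq(n+1)^{-\ep}\jb\ze^\ep\jb\zeti^\ep .$$
Next, $F_t=\int_0^Tg_{t-s}(\la)k_s(\ze)k_s(\zeti)\,ds$, because $g$ vanishes at negative times. The time increment thus falls on $g$ alone, and
$$|g_{t-s}(\la)-g_{t'-s}(\la)|\leq\min\Big(|t-t'|,\frac2{|\la|}\Big)\lesssim|t-t'|^\ep\jb\la^{\ep-1}.$$
Together with \eqref{bound-k} and $\jb\la\lesssim\jb\ze\jb\zeti$, these two bounds give
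\begin{equation}\label{majorant}
\jb\la^{1+\nu}\,|1-M_n|\,|F_t-F_{t'}|\lesssim(n+1)^{-\ep}|t-t'|^\ep\,\jb\la^\nu\,\Gamma(\ze)\Gamma(\zeti),
\end{equation}
where
$$\Gamma(\ze):=\jb\ze^{2\ep}\jb\eta^{-1}\jb{|\xi|-|\eta|}^{-1}.$$
For small $\ep$, the right-hand side of \eqref{majorant} belongs to $L^2(\mu\otimes\mu)$ by Lemma \ref{lem:young} below. The case $n=0$, $t'=0$ shows that $Z$ is well defined, and the estimate follows from \eqref{wiener}.
\end{proof}

\begin{lemma}\label{lem:young}
In both situations, and for every small enough $\ep>0$,
$$\cj:=\iint\jb{\eta+\etati}^{2\nu}\,\Gamma(\ze)^2\,\Gamma(\zeti)^2\,\mu(d\ze)\mu(d\zeti)<\infty .$$
\end{lemma}

\begin{proof}
\textit{Step 1: The time frequency.} Take $4\ep<1-|1-2H_0|$. We claim that
\begin{equation}\label{int-xi}
\int_\R\Gamma(\ze)^2|\xi|^{1-2H_0}\,d\xi\lesssim\jb\eta^{4\ep-1-2H_0}.
\end{equation}
On $\{|\xi|\leq1\}$ one has $\Gamma(\ze)^2\lesssim\jb\eta^{4\ep-4}$ and $|\xi|^{1-2H_0}$ is integrable, which is enough. On $\{|\xi|\geq1\}$, put $\tau:=|\xi|-|\eta|$. Then $\jb\ze\lesssim\jb\eta\jb\tau$ and, by Peetre's inequality, $|\xi|^{1-2H_0}\lesssim\jb\eta^{1-2H_0}\jb\tau^{|1-2H_0|}$. The integrand is therefore $\lesssim\jb\eta^{4\ep-1-2H_0}\jb\tau^{4\ep+|1-2H_0|-2}$, which is integrable in $\tau$. This proves \eqref{int-xi}, and so
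$$\cj\lesssim\iint\jb{\eta+\etati}^{2\nu}K(\eta)K(\etati)\,d\eta\,d\etati,\qquad K(\eta):=\jb\eta^{4\ep-1-2H_0}\prod_{j=1}^d|\eta_j|^{1-2H_j}.$$

\noindent
\textit{Step 2: The space frequencies.} Since $H_j<\frac34$, the homogeneous function $\prod_j|\eta_j|^{1-2H_j}$ is square integrable on the unit ball, and hence on the unit sphere. At infinity, the total degree of $K$ is $2a+4\ep-d$. By polar coordinates, for $1\leq p\leq2$ and $b\in\R$,
\begin{equation}\label{lp}
\jb\cdot^{2b}K\in L^p(\R^d)\qquad\text{if}\qquad a+b+2\ep<\frac d2\Big(1-\frac1p\Big).
\end{equation}

In situation $(i\text{-}a)$, Peetre's inequality gives $\cj\lesssim\|\jb\cdot^{2\ga}K\|_{L^1}^2$. This is finite once $a+\ga+2\ep<0$.

In situation $(i\text{-}b)$, pick $\beta$ with $a<\beta<\min(\al,\frac d4)$, and define $p\in(1,2)$ and $q\in(1,\infty)$ by
$$\frac1p=1-\frac{2\beta}d,\qquad\frac1q=\frac{4\beta}d .$$
As $\frac1q+\frac2p=2$, Young's inequality yields
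$$\cj\lesssim\int\jb\la^{-4\al}(K\ast K)(\la)\,d\la\leq\big\|\jb\cdot^{-4\al}\big\|_{L^q}\|K\|_{L^p}^2 .$$
The first norm is finite because $\al>\beta$. By \eqref{lp}, the second is finite once $a+2\ep<\beta$.
\end{proof}

\subsection{Conclusion}
We use Kolmogorov's criterion in the following form (\cite[Chapter I, Theorem 2.1]{RY} and its proof). Let $p\geq2$ and $p\ep>1$. If a Banach-valued process on $[0,T]$ satisfies $X_0=0$ and $\E\|X_t-X_{t'}\|^p\leq L|t-t'|^{p\ep}$, then it has a continuous version, and $\E\sup_{t\leq T}\|X_t\|^p\leq C_{p,\ep,T}\,L$.

Fix such a $p$, with $\ep$ given by Proposition \ref{prop:moment}. Each $D^n_t$ is mean-square continuous in $x$, so we may take it jointly measurable in $(\omega,x)$. Jensen's inequality for the finite measure $w(x)dx$, followed by \eqref{hyper} and Proposition \ref{prop:moment}, gives
$$\E\|D^n_t-D^n_{t'}\|_{L^2_w}^p\lesssim\int\E\big[|D^n_t(x)-D^n_{t'}(x)|^p\big]\,w(x)\,dx\lesssim(n+1)^{-p\ep}|t-t'|^{p\ep}.$$
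Hence $Z=D^0$ and $Z^n=D^0-D^n$ have continuous versions in $L^2_w$, and
$$\E\sum_{n\geq0}\,\sup_{t\leq T}\|Z_t-Z^n_t\|^p_{L^2_w}\lesssim\sum_{n\geq0}(n+1)^{-p\ep}<\infty .$$
Letting $T$ run through the integers, we see that $Y^n-\E[Y^n]$ converges almost surely in $\cac(\R_+;\ch_w^{1+\nu})$. This settles $(i\text{-}b)$, where $\E[Y^n]=0$.

In situation $(i\text{-}a)$, Lemma \ref{lem:cova} and $g_{t-s}(0)=t-s$ give
$$\E[Y^n_t(x)]=\int_0^t(t-s)\|m_nk_s\|^2_{L^2(\mu)}\,ds .$$
Here $|m_nk_s|\lesssim\Gamma$, and $\Gamma\in L^2(\mu)$ by Lemma \ref{lem:young}, since $\nu>0$. By dominated convergence, these continuous functions of $t$ converge uniformly on $[0,T]$. They do not depend on $x$, and constants belong to $\ch_w^{1+\ga}$ because $w\in L^1$. This settles $(i\text{-}a)$. \qed

\section{Below the threshold: proof of Theorem \ref{theo}, part $(ii)$}\label{sec:below}

Assume now that $H_0+H_+\leq\frac{3d}4-\frac12$. Let $\Phi$ be a test-function supported in $[0,T]\times\R^d$, with
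$$c_\Phi:=\frac1{12}\int t^4\Phi(t,x)\,dt\,dx\neq0,$$
and set
$$A(\ze,\zeti):=\int\Phi(t,x)\,e^{ix\cdot(\eta-\etati)}F_t(\ze,-\zeti)\,dt\,dx .$$
By \eqref{chaos}, \eqref{wiener} and the symmetry of $\mu$, for any choice of $c_n$,
$$\E\big[|\langle Y^n,\Phi\rangle|^2\big]\geq\operatorname{Var}\langle Y^n,\Phi\rangle=2\iint|M_n(\ze,-\zeti)|^2\,|A(\ze,\zeti)|^2\,\mu(d\ze)\mu(d\zeti).$$
Since $M_n\to1$ pointwise, Fatou's lemma leaves us with showing that $A\notin L^2(\mu\otimes\mu)$.

\subsection{Analysis of $A$ near the light cone}
For $0<\delta\leq\frac14$, let
$$U_\delta:=\big\{(\ze,\zeti):\ |\eta|\geq\delta^{-1},\ \ \big|\xi-|\eta|\big|\leq\delta,\ \ |\ze-\zeti|\leq\delta\big\}.$$

\begin{lemma}\label{lem:cone}
On $U_\delta$ one has $4|\eta||\etati|\,A(\ze,\zeti)=c_\Phi+O(\delta)$, with a constant that depends only on $\Phi$ and $T$.
\end{lemma}

\begin{proof}
Let $(\ze,\zeti)\in U_\delta$ and $0\leq s\leq t\leq T$. In \eqref{identity} at time $s$, the first integral is $s+O(\delta)$, and the second has modulus at most $2/(|\eta|+\xi)\leq2\delta$. Thus
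$$2i|\eta|\,e^{-i\xi s}k_s(\ze)=s+O(\delta).$$
The same holds for $\zeti$, because $|\xiti-|\etati||\leq3\delta$ and $|\etati|+\xiti\geq\delta^{-1}$. Multiply the first relation by the conjugate of the second. Since $\overline{k_s(\zeti)}=k_s(-\zeti)$ and $|\xi-\xiti|\leq\delta$, we get
$$4|\eta||\etati|\,k_s(\ze)k_s(-\zeti)=s^2+O(\delta).$$
Moreover $g_{t-s}(\eta-\etati)=t-s+O(\delta)$, and $e^{ix\cdot(\eta-\etati)}=1+O(\delta)$ on the support of $\Phi$. The claim follows from $\int_0^t(t-s)s^2\,ds=t^4/12$.
\end{proof}

\subsection{Conclusion}
By Lemma \ref{lem:cone}, we can fix $\delta$ so that $|A|\geq|c_\Phi|/(8|\eta||\etati|)$ on $U_\delta$. For dyadic $R\geq\delta^{-1}$, let $V_R$ be the part of $U_\delta$ where $\eta\in[R,2R)^d$. These sets are pairwise disjoint, and the Lebesgue measure of $V_R$ is a fixed positive multiple of $R^d$.

On $V_R$, all $2d+2$ coordinates of $(\ze,\zeti)$ are comparable to $R$. So $|A|^2\gtrsim R^{-4}$ there, and the density of $\mu\otimes\mu$ is comparable to $R^{2d+2-4(H_0+H_+)}$. Consequently,
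$$\iint_{V_R}|A|^2\,d(\mu\otimes\mu)\gtrsim R^{d}\,R^{-4}\,R^{2d+2-4(H_0+H_+)}=R^{\,4\left(\frac{3d}4-\frac12-(H_0+H_+)\right)}\geq1 .$$
Summing over $R$ shows that $A\notin L^2(\mu\otimes\mu)$, and Theorem \ref{theo} is proved. \qed

\end{document}
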